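\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Zp}{\ZZ_{(p)}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\slk}{\operatorname{sl}}
\newcommand{\lcm}{\operatorname{lcm}}
\newcommand{\bp}{\noindent {\sc Proof: }}
\newcommand{\eop}{\nopagebreak \hspace*{\fill}{$\diamond$} \medskip}

\begin{document}
\title{On the Pontrjagin number of non-torsion combings of three-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lescop characterized the Gompf invariant $p_1$ of torsion combings of a $3$-manifold by a variation formula that involves a linking number. We remove the torsion hypothesis. After the choice of a spin structure and of a splitting of the first homology group, $p_1$ extends uniquely to all combings, with values modulo four times the divisibility of the Euler class. The extension satisfies the variation formula for combings in arbitrary Spin$^c$-structures, and it is injective on every Spin$^c$-structure. We then determine how much of it is canonical. Gauss sums produce an invariant $\bar p_1$ that depends on no choice. Its modulus is an explicit function of the Euler class and of the linking pairing. This modulus is optimal for every combed manifold among the invariants that behave like $p_1$ under Borromean surgeries. When the first Betti number is large enough, it is also the optimal homological modulus among all diffeomorphism invariants.
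\end{abstract}

\section{Introduction}

\subsection{General introduction}

Throughout, $M$ is a smooth compact connected oriented $3$-manifold that is closed or bounded by $S^2$. A {\em combing\/} of $M$ is a homotopy class of sections of the unit tangent bundle $UM$. A combing $X$ has an underlying Spin$^c$-structure and an Euler class, whose Poincar\'e dual is denoted by $e(X)\in H_1(M;\ZZ)$. Let $d(X)\geq 0$ be the divisibility of $e(X)$ modulo torsion. This even integer vanishes exactly when $X$ is a {\em torsion combing\/}. By a theorem of Pontrjagin, the combings in the Spin$^c$-structure of $X$ form an affine space over $\ZZ/d(X)\ZZ$. A generator $\gamma$ of $\pi_3(S^2)$ acts on this space as the translation by $1$.

For torsion combings of closed manifolds, Gompf \cite{Go} found a canonical rational coordinate on this affine space. Lescop \cite{Le} showed that it is the unique extension $p_1$ of the Pontrjagin number of parallelizations whose variation is given by a certain linking number. She also treated the case $\partial M=S^2$.

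We extend her theorem to all combings, at the cost of one choice in a finite set attached to $M$. Such a choice cannot be avoided, because a diffeomorphism may send a non-torsion combing $X$ to $\gamma^jX\neq X$. We compute exactly what remains when no choice is made.

\subsection{Conventions and notations}

We keep the orientation conventions of \cite{Le}. Near a nonempty boundary, parallelizations are standard, sections are constant, and diffeomorphisms are the identity. Diffeomorphisms preserve orientations. A section and its homotopy class are denoted by the same letter.

Set $H=H_1(M;\ZZ)$. Let $T$ be its torsion subgroup, and let $\ell\colon T\times T\to\QQ/\ZZ$ be the linking pairing, which is nondegenerate. The $p$-primary part of $T$ is $T_p$, and $T[R]=\{v\in T;\ Rv=0\}$. The pairing $\ell$ identifies $T/RT$ with the dual of $T[R]$. We write $v_p$ for the $p$-adic valuation, $\Zp$ for the localization of $\ZZ$ at $p$, and $\ee(x)=\exp(2i\pi x)$.

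A framed link $J$ has a preferred parallel $J_\parallel$. An integral combination of components of $J$ is represented by parallel copies. When such a combination $C$ is rationally null-homologous, we set $\slk(C)=lk(C,C_\parallel)\in\QQ$.

\subsection{Expanded introduction}

Two generic sections $X$ and $Y$ of $UM$ are {\em transverse\/}: they are equal along an oriented link $L_{X=Y}$, and opposite along an oriented link $L_{X=-Y}$. These links are rationally null-homologous when $X$ and $Y$ are torsion sections. Our starting point is the following result.

\begin{theorem}[{Lescop \cite[Theorem 1.2]{Le}}]\label{thmL}
There is a unique $\QQ$-valued function $p_1$ on the torsion combings of $M$ that sends the first vector of any parallelization $\tau$ to the Pontrjagin number $p_1(\tau)$, and that satisfies
$$p_1(Y)-p_1(X)=4\,lk(L_{X=Y},L_{X=-Y})$$
for transverse torsion sections. It is invariant under $X\mapsto -X$, and it is injective on each torsion Spin$^c$-structure.
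\end{theorem}

A {\em marking\/} of $M$ is a pair $\mm=(\sigma,F)$, where $\sigma$ is a spin structure and $H=F\oplus T$. There are finitely many markings. The tangent vector and the framing of a framed knot trivialize $TM$ along this knot. The knot is {\em $\sigma$-even\/} if this trivialization is not homotopic to the one given by $\sigma$, as is the case for a zero-framed unknot.

A {\em base link\/} of $\mm$ is a framed link $K$ whose components $K_i$ are $\sigma$-even and form a basis of $F$. For a link $L$ disjoint from $K$, there is a unique rationally null-homologous combination $\overline L=L-\sum a_iK_i$. For disjoint links $L$ and $L'$ in $M\setminus K$, set
$$lk_K(L,L')=lk(\overline L,\overline{L'}),$$
where disjoint parallel copies of the $K_i$ are used.

The base link $K$ is {\em adapted\/} to a transverse pair $(X,Y)$ if $X$ and $Y$ are linearly independent along $K$, and if the frame $(X,Y,X\wedge Y)$ is homotopic to $\sigma$ along $K$. Adapted base links exist as soon as $L_{X=Y}\cup L_{X=-Y}$ is nonempty, because a band sum of $K_i$ with a meridian of this link changes the class of the frame.

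Our main theorem is proved in Subsection~\ref{subpfA}.

\begin{theorem}\label{thmA}
For any marking $\mm$ of $M$, there is a unique way to assign an element $p_1^\mm(X)$ of $\QQ/4d(X)\ZZ$ to every combing $X$ of $M$ so that
\begin{itemize}
\item if $X$ is the first vector of a parallelization $\tau$, then $p_1^\mm(X)=p_1(\tau)$, and
\item for any transverse sections $X$ and $Y$, and any base link $K$ of $\mm$ adapted to $(X,Y)$,
$$p_1^\mm(Y)-p_1^\mm(X)\equiv4\,lk_K(L_{X=Y},L_{X=-Y})\mod 4\gcd(d(X),d(Y)).$$
\end{itemize}
The map $p_1^\mm$ coincides with $p_1$ on torsion combings. It satisfies $p_1^\mm(-X)=p_1^\mm(X)$ and $p_1^\mm(\gamma X)=p_1^\mm(X)+4$. Its restriction to every Spin$^c$-structure is injective.
\end{theorem}

Proposition~\ref{propdef} gives the dependence on $\mm$. Proposition~\ref{propshift} deduces from it the action of any diffeomorphism on the combings of a Spin$^c$-structure that it preserves.

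We now describe the part of $p_1^\mm$ that requires no marking. For an even integer $R>0$, define $w_R\in T/RT\subset H/RH$ by
$$\ell(w_R,v)=\tfrac R2\,\ell(v,v)\qquad\text{for all } v\in T[R].$$
Let $X$ be a non-torsion combing. A pair $(m,r)$ of positive integers, with $r$ even, is
\begin{itemize}
\item of the {\em first kind\/} if $m\,e(X)\equiv0$ modulo $rm^2H$,
\item of the {\em second kind\/} if $m\,e(X)\equiv w_{rm^2}$ modulo $rm^2H$.
\end{itemize}
In both cases $rm$ divides $d(X)$, so that there are finitely many such pairs. Define $\mu(X)$ by
\begin{equation}\label{eqmu}
4\mu(X)=\lcm\Bigl(\{8\}\cup\{r;\ (m,r)\text{ first kind}\}\cup\{2r;\ (m,r)\text{ second kind}\}\Bigr).
\end{equation}
Thus $\mu(X)$ is even and divides $\lcm(2,d(X)/2)$. For a torsion combing, set $\mu(X)=0$.

A Borromean surgery \cite{Mat} cuts out a genus three handlebody $A$ of $M$, and glues it back by a certain diffeomorphism that acts trivially on $H_1(\partial A)$. Let $M'$ be the result. Let $\tau$ and $\tau'$ be parallelizations of $M$ and $M'$ that agree outside $A$, and such that $p_1(\tau')=p_1(\tau)$. If a section $X$ is the first vector of $\tau$ on $A$, replace it there by the first vector of $\tau'$ to get a section $X'$. We call $(M,X)\mapsto(M',X')$ a {\em neutral surgery\/}. A {\em move\/} is a diffeomorphism or a neutral surgery. Moves preserve the invariant $p_1$ of torsion combings.

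The next two theorems are proved in Subsections~\ref{subpfB} and \ref{subpfC}, respectively.

\begin{theorem}\label{thmB}
Every combing $X$ has an invariant $\bar p_1(X)\in\QQ/4\mu(X)\ZZ$ that depends on no choice and is preserved by the moves. It coincides with $p_1$ on torsion combings, and it satisfies $\bar p_1(-X)=\bar p_1(X)$ and $\bar p_1(\gamma X)=\bar p_1(X)+4$.
\end{theorem}

\begin{theorem}\label{thmC}
Let $X$ be a non-torsion combing of $M$.
\begin{itemize}
\item[(a)] A sequence of moves transforms $(M,X)$ into $(M,\gamma^jX)$ if and only if $\mu(X)$ divides $j$.
\item[(b)] There is an integer $\beta(T)$, which only depends on the group $T$ and is $1$ when $T=0$, with the following property. If the rank of $H$ is at least $\beta(T)$, then there is a combed manifold $(M',X')$, with the same boundary and the same triple $(H,\ell,e)$ as $(M,X)$ up to isomorphism, such that a diffeomorphism of $M'$ sends $X'$ to $\gamma^jX'$ if and only if $\mu(X)$ divides $j$.
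\end{itemize}
\end{theorem}

Consider an invariant $I$ with values in some $\QQ/N\ZZ$, such that $I(\gamma X)=I(X)+4$. By (a), if $I$ is preserved by the moves, then $N$ divides $4\mu(X)$ for every $(M,X)$. By (b), the same conclusion holds for any diffeomorphism invariant whose modulus is a function of $(H,\ell,e)$ that is insensitive to the addition of free summands to $H$. We do not determine the best modulus for diffeomorphism invariance alone in ranks smaller than $\beta(T)$.

In particular, Theorem~\ref{thmL} has no canonical and injective extension to all combings. The next corollary locates the Spin$^c$-structures on which $\bar p_1$ is injective.

\begin{corollary}\label{corinj}
The invariant $\bar p_1$ is injective on the Spin$^c$-structure of a non-torsion combing $X$ if and only if $d(X)\equiv 2$ modulo $4$ and $e(X)\in d(X)H$.
\end{corollary}

For example, if $T=0$, then $\mu=\lcm(2,d/2)$. If $H=\ZZ\oplus\ZZ/3$ and $e=(18,1)$, then $\mu=6$, thanks to the pair $(3,6)$. If $H=\ZZ\oplus\ZZ/8$, then $\mu=2$ for $e=(8,0)$, whereas $\mu=4$ for $e=(8,4)$.

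\medskip

Let us compare these statements with earlier work. Gompf \cite[Section 4]{Go} already has a complete invariant modulo $4d$ of non-torsion plane fields. It depends on a spin structure and on a framed link in a homology class attached to the plane field. This amounts to choosing an origin in each Spin$^c$-structure separately. Dufraine \cite{Du} compares two combings in a common Spin$^c$-structure by a linking number modulo $d$, and he discusses the ambiguity on $S^1\times S^2$, following Pontrjagin. In Theorem~\ref{thmA}, one marking serves for all the Spin$^c$-structures, and the formula relates different ones. Magot \cite{Mag} extends Theorem~\ref{thmL} in another direction, to torsion combings of manifolds with arbitrary boundary.

The idea of subtracting $d$ times a class, and of recording the dependence on this class, comes from the work of Crowley and Nordstr\"om on the Eells-Kuiper invariant of $7$-manifolds \cite{CN}. Our pairs of the first kind correspond to the divisibility $d_o$ that they use, following Wilkens. They determine the ambiguity of their invariant up to a factor $1$, $2$ or $4$, for which they give no closed formula. Here, the pairs of the second kind account for the corresponding factor.

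Our Gauss sums are of the type that occurs in \cite{KK,MOO,DM}. Theorem~\ref{thmC} combines them with a counting argument in the manner of Lov\'asz \cite{Lo}. Part (a) also uses Massuyeau's refinement \cite{Ma2} of Matveev's theorem.

\section{Combings and framed links}

\subsection{The Pontrjagin construction}
\label{subPont}

We recall some facts from \cite[Sections 2 and 4.2]{Le}. A parallelization $\tau=(E_1,E_2,E_3)$, with spin structure $\sigma$, turns a section $X$ into a map from $M$ to $S^2$. Generically, the locus where $X=-E_1$ is a framed link $L$, which we call the {\em link of $X$\/}. This identifies combings with framed cobordism classes of framed links.

The class $\Gamma_\sigma(X)=[L]\in H$ only depends on $X$ and $\sigma$. It determines the Spin$^c$-structure of $X$, and $e(X)=2\Gamma_\sigma(X)$. The combing $-X$ corresponds to $L$ with the opposite orientation. The combing $\gamma X$ corresponds to the split union of $L$ and of an unknot framed by $-1$. If $X$ is a torsion combing, then
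\begin{equation}\label{eqtors}
p_1(X)=p_1(\tau)-4\slk(L).
\end{equation}

Let $J$ be a framed link. Assume that $TM$ is trivialized over the tubular neighborhood $D^2\times J$ given by the framing, and that $X$ is constant there. Define $X[J]$ by replacing $X$ on $D^2\times J$ with the projection to $D^2$ followed by a degree one map $(D^2,\partial D^2)\to(S^2,X)$. If the trivialization is the restriction of $\tau$, and if $X\neq-E_1$ on $D^2\times J$, then $X[J]$ corresponds to $L\cup J$.

\subsection{Even framings}

For a framed link $J$, let $\varepsilon_\sigma(J)\in\ZZ/2\ZZ$ be the number of its components that are not $\sigma$-even. This is the class of $J$ in the stably framed bordism group in dimension one. It is therefore invariant under framed cobordism. It does not depend on the orientation of $J$, and it changes when the framing is twisted once. For $y\in H^1(M;\ZZ/2\ZZ)$, we have $\varepsilon_{\sigma+y}(J)=\varepsilon_\sigma(J)+y([J])$. We say that $J$ is {\em $\sigma$-even\/} if $\varepsilon_\sigma(J)=0$.

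A null-homologous link bounds a Seifert surface, and both $\slk$ and $\varepsilon_\sigma$ vanish for the framing given by this surface. Hence $\slk(J)\equiv\varepsilon_\sigma(J)$ modulo $2$ for every null-homologous framed link $J$. It follows that
$$q_\sigma(v)=\tfrac12\slk(V)\in\QQ/\ZZ$$
does not depend on the $\sigma$-even framed link $V$ that represents $v\in T$. This is the usual linking quadratic function of $\sigma$. For $v,w\in T$ and $j\in\ZZ$, it satisfies
$$q_\sigma(v+w)=q_\sigma(v)+q_\sigma(w)+\ell(v,w),\qquad q_\sigma(jv)=j^2q_\sigma(v),$$
$$2q_\sigma(v)=\ell(v,v),\qquad q_{\sigma+y}(v)=q_\sigma(v)+\tfrac12y(v).$$

\section{On the map $p_1^\mm$}

\subsection{Definition and dependence on the choices}

Let $X$ be a non-torsion combing. Write $e=e(X)$ and $d=d(X)=2n$. A {\em root\/} of $X$ is a class $k\in H$ such that $e_k=e-dk$ belongs to $T$. The roots form a coset of $T$, and they are primitive modulo torsion. Given a spin structure $\sigma$ and a root $k$, set
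$$t=\Gamma_\sigma(X)-nk\in T,\qquad\text{so that }e_k=2t.$$

\begin{proposition}\label{propdef}
Let $\tau$ be a parallelization that induces $\sigma$, and let $L$ be the link of $X$. Let $K$ be a $\sigma$-even framed link that is disjoint from $L$ and represents a root $k$. Then
$$p_1^{\sigma,k}(X)=p_1(\tau)-4\slk(L-nK)\in\QQ/8n\ZZ$$
only depends on $X$, $\sigma$ and $k$. For $u\in T$ and $y\in H^1(M;\ZZ/2\ZZ)$,
\begin{align}
p_1^{\sigma,k+u}(X)-p_1^{\sigma,k}(X)&=8n\bigl(\ell(t,u)-nq_\sigma(u)\bigr),\label{eqk}\\
p_1^{\sigma+y,k}(X)-p_1^{\sigma,k}(X)&=4n(n-1)\,y(k).\label{eqs}
\end{align}
\end{proposition}
\bp
First fix $\tau$ and $L$. Let $K'$ be a $\sigma$-even framed link that represents $k+u$ and is disjoint from $L\cup K$. Then $U=K'-K$ is $\sigma$-even and represents $u$, so that
\begin{align*}
\slk(L-nK')-\slk(L-nK)&=-2n\,lk(L-nK,U_\parallel)+n^2\slk(U)\\
&\equiv-2n\bigl(\ell(t,u)-nq_\sigma(u)\bigr)\mod 2n.
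\end{align*}
This proves the independence of $K$, and it proves \eqref{eqk}.

Next, let $\Sigma\subset[0,1]\times M$ be a framed cobordism from $L_0$ to $L_1$. Choose $K$ disjoint from both links, and set $\Sigma'=[0,1]\times K$. The intersection form of $[0,1]\times M$ vanishes. Therefore $\slk(L_1-nK)-\slk(L_0-nK)$ is, up to sign, the algebraic intersection of $\Sigma-n\Sigma'$ with its parallel. This intersection is $-2n\langle\Sigma,\Sigma'\rangle$, which is a multiple of $2n$. Thus the result only depends on the homotopy class of $X$.

Finally, let $\tau'$ be a parallelization that induces $\sigma+y$, where $y$ may be zero. Take a $\sigma$-even knot for $K$, and assume that $X=E_1$ on a tubular neighborhood $N(K)$. After a homotopy of $\tau'$, we may assume that $\tau'=\tau$ on $N(K)$ if $y(k)=0$. If $y(k)=1$, we may assume that $\tau'$ is obtained on $N(K)$ from $\tau$ by one full rotation around $E_1$ along $K$.

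Let $\tilde X$ and $\tilde X'$ be the sections $X[-nK]$ constructed with $\tau$ and with $\tau'$. They are torsion sections. If $L'$ is the link of $X$ with respect to $\tau'$, then \eqref{eqtors} gives
$$p_1(\tilde X)=p_1(\tau)-4\slk(L-nK),\qquad p_1(\tilde X')=p_1(\tau')-4\slk(L'-nK).$$
If $y(k)=0$, then $\tilde X'=\tilde X$ and $K$ is $(\sigma+y)$-even, and we are done.

If $y(k)=1$, read both sections in $\tau$. Their links agree, except that the framing of each of the $n$ copies of $K$ is changed by the same unit. Hence $p_1(\tilde X')=p_1(\tilde X)\pm4n$. We must also twist the framing of $K$ once to make it $(\sigma+y)$-even, and this changes $\slk(L'-nK)$ by $\pm n^2$. The total variation is $\pm4n\pm4n^2$, which is $4n(n-1)$ modulo $8n$.
\eop

The facts recalled in Subsection~\ref{subPont} give
\begin{equation}\label{eqsym}
p_1^{\sigma,k}(\gamma X)=p_1^{\sigma,k}(X)+4,\qquad p_1^{\sigma,-k}(-X)=p_1^{\sigma,k}(X).
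\end{equation}
By \eqref{eqs}, the reduction $p_1^k(X)\in\QQ/2d\ZZ$ of $p_1^{\sigma,k}(X)$ does not depend on $\sigma$. By \eqref{eqk},
\begin{equation}\label{eqdelta}
p_1^{k+u}(X)-p_1^k(X)=2d\,\delta_k(u),\qquad\text{where }\delta_k(u)=\ell(e_k,u)-n\ell(u,u).
\end{equation}

We shall also use the quadratic function
$$\phi_k=\phi_k^X\colon T\to\QQ/\ZZ,\qquad\phi_k(v)=\ell(t,v)-q_\sigma(v),$$
which is a version of the one in \cite{DM}.

\begin{lemma}\label{lemphi}
The function $\phi_k$ does not depend on $\sigma$. It satisfies
$$\phi_{k+u}(v)=\phi_k(v)-n\ell(u,v),\qquad\phi_k(v)-\phi_k(-v)=\ell(e_k,v).$$
The triple $(n,k,\phi_k)$ determines the Spin$^c$-structure of $X$.
\end{lemma}
\bp
Let $t'$ be the element associated with $\sigma+y$ and $k$. Compute $p_1^{\sigma+y,k+u}-p_1^{\sigma,k}$ by applying \eqref{eqk} and \eqref{eqs} in both orders. This gives
$$\ell(t'-t,u)-\tfrac n2y(u)=\tfrac{n-1}2y(u).$$
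Hence $\ell(t'-t,u)=\frac12y(u)=q_{\sigma+y}(u)-q_\sigma(u)$, which proves the first assertion. The two formulas are immediate. Since $\ell$ is nondegenerate, $\phi_k$ determines $t$, and therefore $\Gamma_\sigma(X)=nk+t$.
\eop

\subsection{Proof of Theorem~\ref{thmA}}
\label{subpfA}

Let $\mm=(\sigma,F)$. For a torsion combing, set $p_1^\mm(X)=p_1(X)$. Otherwise, set $p_1^\mm(X)=p_1^{\sigma,k}(X)$, where $k$ is the unique root of $X$ in $F$. The normalization holds, and the formulas for $-X$ and $\gamma X$ follow from \eqref{eqtors} and \eqref{eqsym}. The injectivity follows, since $\gamma$ generates a simply transitive action of $\ZZ/d(X)\ZZ$ on the combings of the Spin$^c$-structure.

Let $K$ be a base link adapted to $(X,Y)$, and let $\tau$ induce $\sigma$. Deform $\tau$, and deform $(X,Y)$ near $K$ among linearly independent pairs, so that $X=E_1$ and $Y=E_2$ on a tubular neighborhood $N(K)$. This does not change the links $L_{X=\pm Y}$. Write
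$$\Gamma_\sigma(X)\equiv\sum a_i[K_i],\qquad\Gamma_\sigma(Y)\equiv\sum a'_i[K_i]\mod T.$$
Using disjoint parallel copies inside $N(K)$, form the torsion sections
$$\tilde X=X\Bigl[-\sum a_iK_i\Bigr],\qquad\tilde Y=Y\Bigl[-\sum a'_iK_i\Bigr].$$
If $X$ is not a torsion section, then $\sum a_iK_i$ is $n$ times a $\sigma$-even combination that represents its root in $F$. Therefore \eqref{eqtors} shows that $p_1(\tilde X)$ reduces to $p_1^\mm(X)$ modulo $4d(X)$. This also holds if $X$ is a torsion section, since $\tilde X=X$ in this case. The same applies to $Y$.

For a generic degree one map, $\tilde X$ and $\tilde Y$ are transverse. On $N(K)=D^2\times K$, they are constant in the direction of each $K_i$. Hence $L_{\tilde X=\pm\tilde Y}$ is the union of $L_{X=\pm Y}$ and of parallel copies of the $K_i$. Both links are rationally null-homologous, so that they are the combinations $\overline{L_{X=\pm Y}}$. Theorem~\ref{thmL} now gives
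$$p_1(\tilde Y)-p_1(\tilde X)=4\,lk_K(L_{X=Y},L_{X=-Y}),$$
and the variation formula follows.

To prove the uniqueness, fix a base link $K$. Any combing has a representative $Y$ that equals $E_2$ near $K$ and is transverse to $E_1$. Then $K$ is adapted to $(E_1,Y)$. Since $d(E_1)=0$, the two conditions of the theorem determine $p_1^\mm(Y)$ modulo $4d(Y)$.
\eop

\subsection{The effect of the moves}

We use the following properties of a Borromean surgery from $M$ to $M'$ along a handlebody $A$, for which we refer to \cite{Ma1} and \cite[Sections 2.2 and 3.1]{Ma2}. The inclusions of the exterior of $A$ identify the first homology groups of $M$ and $M'$, and their spin structures. Rochlin invariants modulo $8$ are preserved. Linking numbers of rationally null-homologous links in the exterior are preserved too, since the regluing is homologically trivial.

Consequently, any parallelization $\tau$ of $M$ extends from the exterior to a parallelization $\tau'$ of $M'$. According to Kirby and Melvin \cite[Theorem 2.6]{KM}, the class of $p_1(\tau)$ modulo $4$ is determined by the homology and by the Rochlin invariant modulo $4$. A modification of $\tau'$ in a ball changes $p_1(\tau')$ by any desired multiple of $4$, so that we can achieve $p_1(\tau')=p_1(\tau)$. Moreover, any section is homotopic to one that equals $E_1$ on $A$. Thus every Borromean surgery on $M$ underlies a neutral surgery on $(M,X)$, for a parallelization $\tau$ in any prescribed spin structure.

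\begin{lemma}\label{lemmove}
Let a move from $(M,X)$ to $(M',X')$ induce the isomorphism $f$ on homology. Let $\sigma$ and $\sigma'$ be spin structures that correspond to each other under this move. For a neutral surgery, take those of $\tau$ and $\tau'$. Then $f$ preserves $\ell$, and $e(X')=f(e(X))$. If $k$ is a root of $X$, then
$$\phi^{X'}_{f(k)}\circ f=\phi^X_k,\qquad p_1^{\sigma',f(k)}(X')=p_1^{\sigma,k}(X).$$
\end{lemma}
\bp
This is clear for a diffeomorphism. For a neutral surgery, $X$ and $X'$ have the same link, which lies outside $A$. The other framed links in the definitions may be chosen outside $A$. Their linking numbers and their parities are then the same in $M$ and in $M'$.
\eop

\begin{proposition}\label{propshift}
Consider a sequence of moves from $(M,X)$ to $(M,X')$ that carries $\sigma$ to $\sigma+y$ and induces $f$ on $H$. Let $k$ be a root of $X$. The combings $X$ and $X'$ have the same Spin$^c$-structure if and only if $f(k)=k+u$ for some $u\in T$ and $\phi_{k+u}\circ f=\phi_k$. In this case $X'=\gamma^jX$, with
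$$j\equiv-2n\bigl(\ell(t,u)-nq_\sigma(u)\bigr)+n(n-1)\,y(k+u)\mod 2n.$$
In particular, $j\equiv-n\,\delta_k(u)$ modulo $n$.
\end{proposition}
\bp
The first assertion follows from Lemmas~\ref{lemphi} and \ref{lemmove}. If $X'=\gamma^jX$, then
$$p_1^{\sigma,k}(X)=p_1^{\sigma+y,k+u}(X')=p_1^{\sigma+y,k+u}(X)+4j.$$
Apply \eqref{eqk} and \eqref{eqs}.
\eop

\section{The canonical invariant}

\subsection{Three families of invariants}

Let $\psi$ be a $\QQ/\ZZ$-valued function on a finite abelian group, whose {\em polarization\/} $\psi(v+w)-\psi(v)-\psi(w)+\psi(0)$ is bilinear. We use two classical facts. The Gauss sum $\sum_v\ee(\psi(v))$ is nonzero if and only if $\psi$ is constant on the radical of the polarization. In this case, the sum is a positive multiple of a root of unity.

Let $X$ be a non-torsion combing. Since $n(n-1)$ is even, the class of $p_1^{\sigma,k}(X)$ modulo $8$ does not depend on $\sigma$. Set
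$$\psi^0_k(v)=\tfrac18p_1^{\sigma,k}(X)+\phi_k(v).$$
By \eqref{eqk}, replacing $k$ with $k+u$ adds $\phi_k(nu)$ to the first term. By Lemma~\ref{lemphi}, $\phi_{k+u}(v)=\phi_k(v+nu)-\phi_k(nu)$. Hence $\psi^0_{k+u}(v)=\psi^0_k(v+nu)$, and the Gauss sum of $\psi^0_k$ is independent of $k$. It is nonzero, because the polarization is $-\ell$. Define $\alpha_0(X)\in\QQ/8\ZZ$ by requiring this sum to be a positive multiple of $\ee(\alpha_0(X)/8)$.

Now let $(m,r)$ be a pair of either kind. Set $R=rm^2$ and $a=d/(rm)\in\ZZ$. We have $md=Ra$, so that $me\equiv me_k$ modulo $RH$. Define
$$\psi_k(v)=\frac{p_1^k(X)}{2r}+\ell(me_k,v)-\frac R2\,\ell(v,v)\in\QQ/\ZZ.$$
By \eqref{eqdelta}, replacing $k$ with $k+u$ adds
$$am\,\delta_k(u)=\ell(me_k,au)-\tfrac R2\,\ell(au,au)$$
to the first term. Since $me_{k+u}=me_k-Rau$, we obtain
\begin{equation}\label{eqpsi}
\psi_{k+u}(v)=\psi_k(v+au).
\end{equation}

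If $(m,r)$ is of the first kind, choose $v\in T$ such that $Rv=me_k$. Then
$$2\psi_k(v)=\frac{p_1^k(X)}r+\ell(me_k,v).$$
This does not depend on $v$, because $me_k\in RT$ is orthogonal to $T[R]$. It does not depend on $k$, by \eqref{eqpsi}, because $Rv=me_{k+u}$ if and only if $R(v+au)=me_k$. Define $\alpha_{m,r}(X)\in\QQ/r\ZZ$ by $\alpha_{m,r}(X)/r=2\psi_k(v)$.

If $(m,r)$ is of the second kind, then $\psi_k$ is constant on $T[R]$, which is the radical of its polarization $-R\ell$. Its Gauss sum is therefore nonzero, and it is independent of $k$ by \eqref{eqpsi}. Define $\alpha'_{m,r}(X)\in\QQ/2r\ZZ$ by requiring this sum to be a positive multiple of $\ee(\alpha'_{m,r}(X)/2r)$.

\subsection{Proofs of Theorem~\ref{thmB} and Corollary~\ref{corinj}}
\label{subpfB}

For torsion combings, set $\bar p_1=p_1$. It is preserved by the moves, by \eqref{eqtors}.

Let $X$ be a non-torsion combing. Each of the invariants $\alpha_0$, $\alpha_{m,r}$ and $\alpha'_{m,r}$ is preserved by the moves, by Lemma~\ref{lemmove}. Each increases by $4$ under $\gamma$, by \eqref{eqsym}. The combings $X$ and $-X$ have the same pairs, since $2w_R=0$. They also have the same invariants, as the substitution $(k,v)\mapsto(-k,-v)$ shows.

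List the invariants in the order $\alpha_0$, then the $\alpha_{m,r}$, then the $\alpha'_{m,r}$, with the pairs ordered lexicographically. By \eqref{eqmu}, the least common multiple of their moduli is $4\mu$. Recall that
$$\QQ/N\ZZ=\bigoplus_p\QQ/N\Zp,$$
and that the summand at $p$ only depends on $v_p(N)$. Define the $p$-component of $\bar p_1(X)$ as the $p$-component of the first invariant in the list whose modulus has valuation $v_p(4\mu)$. The required properties hold for each component. This proves Theorem~\ref{thmB}.

The invariant $\bar p_1$ is injective on the Spin$^c$-structure of $X$ if and only if $\mu=d$. If $d\equiv2$ modulo $4$ and $e\in dH$, then $(1,d)$ is a pair of the first kind, and $\mu=d$.

Conversely, assume that $\mu=d$. Since $\mu$ divides $\lcm(2,d/2)$, we have $d\equiv2$ modulo $4$. For each odd prime $p$ dividing $d$, some pair $(m,r)$ satisfies $v_p(r)=v_p(d)$. Then $p$ does not divide $m$, because $rm$ divides $d$. Since $2me\in rH$, the class $e$ is divisible by $p^{v_p(d)}$. It is also divisible by $2$, so that $e\in dH$.
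\eop

\section{On the modulus $\mu$}

\subsection{The key proposition}

Fix a non-torsion combing $X$, a root $k$ and a spin structure $\sigma$. Write $q=q_\sigma$ and $\mu=\mu(X)$. The next proposition produces symmetries of $\phi_k$ that realize the smallest shifts allowed by Theorem~\ref{thmB}.

\begin{proposition}\label{propkey}
Let $p$ be a prime such that $h=v_p(n)-v_p(\mu)$ is positive. There exist an isometry $g$ of $(T_p,\ell)$, whose order is a power of $p$, and an element $u$ of $T_p$, such that $\phi_{k+u}\circ g=\phi_k$ on $T_p$ and $\delta_k(u)$ has order $p^h$ in $\QQ/\ZZ$.
\end{proposition}
\bp
Let $x_1,\dots,x_l$ be all the elements of $T_p$. For $(v_0,\dots,v_l)\in T_p^{l+1}$, set
$$\Phi(v_0,\dots,v_l)=\Bigl(\delta_k(v_0),\ \bigl(\phi_{k+v_0}(v_i)\bigr)_{1\leq i\leq l},\ \bigl(\ell(v_i,v_j)\bigr)_{1\leq i\leq j\leq l}\Bigr).$$
All the coordinates lie in a finite cyclic $p$-subgroup of $\QQ/\ZZ$, which we choose to contain $p^{-h}$. The Fourier coefficients of the counting function $z\mapsto|\Phi^{-1}(z)|$ are the sums
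$$S=\sum_{v_0,\dots,v_l}\ee\Bigl(c_0\delta_k(v_0)+\sum_ic_i\phi_{k+v_0}(v_i)+\sum_{i\leq j}c_{ij}\ell(v_i,v_j)\Bigr)$$
with integral coefficients. Lemma~\ref{lemvan} below shows that $S=0$ unless $p^h$ divides $c_0$. Hence the counting function is invariant under the translation by $(p^{-h},0,0)$. In particular, there exists $(u,v_1,\dots,v_l)$ such that
$$\Phi(u,v_1,\dots,v_l)=\Phi(0,x_1,\dots,x_l)+(p^{-h},0,0).$$
Set $g(x_i)=v_i$. The map $g$ preserves the nondegenerate pairing $\ell$. It is therefore injective, hence bijective, and hence additive. Furthermore, $\phi_{k+u}\circ g=\phi_k$ on $T_p$, and $\delta_k(u)=p^{-h}$.

It remains to adjust the order of $g$. Let $f$ be the automorphism of $\ZZ k\oplus T$ that sends $k$ to $k+u$, that equals $g$ on $T_p$, and that is the identity on the other primary parts. Then $\phi_{f(k)}\circ f=\phi_k$ on $T$. By Lemma~\ref{lemphi}, every root $k'$ satisfies $\phi_{f(k')}\circ f=\phi_{k'}$ and $f(e_{k'})=e_{f(k')}$. By \eqref{eqdelta}, the difference $p_1^{f(k')}-p_1^{k'}$ is therefore independent of $k'$.

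Thus $f^c$ satisfies the same relations as $f$, with $\delta_k(u)$ multiplied by $c$. Replace $f$ by $f^c$, where $c$ is the largest divisor of the order of $g$ that is prime to $p$.
\eop

\begin{lemma}\label{lemvan}
If $S\neq0$, then $\mu c_0/n\in\Zp$.
\end{lemma}
\bp
The argument of $\ee$ in the sum $S$ is
$$\Psi=\sum_{i=0}^l\lambda_i\,\ell(t,v_i)-\sum_{i=0}^lB_{ii}\,q(v_i)-\sum_{0\leq i<j\leq l}B_{ij}\,\ell(v_i,v_j),$$
where $\lambda_0=2c_0$, $B_{00}=2nc_0$, and, for $1\leq i<j$,
$$\lambda_i=c_i,\qquad B_{0i}=nc_i,\qquad B_{ii}=c_i-2c_{ii},\qquad B_{ij}=-c_{ij}.$$
View $\lambda$ as a linear form and $B$ as a symmetric bilinear form on $E=\Zp^{l+1}$. Let $z$ be the basis vector of index $0$. Then
$$B(z,\cdot)=n\lambda,\qquad\lambda(z)=2c_0,\qquad\lambda(x)\equiv B(x,x)\mod2\Zp.$$
The function $\Psi$ on $E\otimes T_p$ has polarization $-B\otimes\ell$, and it satisfies
$$\Psi(x\otimes v)=\lambda(x)\,\ell(t,v)-B(x,x)\,q(v).$$
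This description does not involve the basis.

By the Jordan splitting over $\Zp$, the module $(E,B)$ is an orthogonal sum of blocks. Each block has rank one, or else $p=2$ and the block has rank two and is a power of $2$ times an even unimodular form. The sum $S$ is the product of the Gauss sums of the blocks. Since $S\neq0$, the function $\Psi$ vanishes on the radical of its polarization in each block.

Let $z'$ be the component of $z$ in a block $E'$. It suffices to show that
$$\omega=\frac{\mu\,\lambda(z')}{2n}$$
belongs to $\Zp$, because the sum of these numbers over the blocks is $\mu c_0/n$. This is clear if $\lambda$ vanishes on $E'$, and in particular if $B$ does.

Otherwise, write $B=RU$ and $\lambda=m'\lambda'$ on $E'$, where $R$ and $m'$ are powers of $p$, the form $U$ is unimodular, and $\lambda'$ is primitive. From $RU(z',\cdot)=nm'\lambda'$, we deduce that $R$ divides $nm'$, and that
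$$\omega=\frac{\mu\,m'^2}{2R}\,U^{-1}(\lambda',\lambda').$$
In particular, $m'\Gamma_\sigma(X)\equiv m't$ modulo $RH$. The vanishing of $\Psi$ on the radical gives
\begin{equation}\label{eqrad}
\lambda'(x)\,\ell(m't,v)=R\,U(x,x)\,q(v)\qquad\text{for }x\in E',\ v\in T[R].
\end{equation}

Assume that $p$ is odd. The right-hand side of \eqref{eqrad} vanishes, so that $m't\in RT$. Hence $m'e=2m'\Gamma_\sigma(X)\in2RH$. If $R\leq m'^2$, then $\omega\in\Zp$. Otherwise $(m',2R/m'^2)$ is a pair of the first kind, so that $R/m'^2$ divides $\mu$, and again $\omega\in\Zp$.

Assume that $p=2$. If $E'$ has rank one and $R=1$, then $\omega\in\ZZ_{(2)}$, because $\mu$ is even. In all other cases, $B$ is even on $E'$. Hence $\lambda$ is even too, and $m'=2m$ for an integer $m$. We have $me\equiv m't$ modulo $RH$, and
$$\omega=\frac{2\mu m^2}R\,U^{-1}(\lambda',\lambda').$$
We may assume that $R>m^2$, so that $r=R/m^2$ is an even integer.

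If $E'$ has rank one, take a generator for $x$ in \eqref{eqrad}. Then $\lambda'(x)$ and $U(x,x)$ are units, and $Rq(v)=\frac R2\ell(v,v)$ is killed by $2$. Therefore $m't\equiv w_R$, and the pair $(m,r)$ is of the second kind. Thus $2r$ divides $4\mu$, and $\omega\in\ZZ_{(2)}$.

If $E'$ has rank two, then $U$ is even, and the right-hand side of \eqref{eqrad} vanishes. Therefore $m't\in RT$, and the pair $(m,r)$ is of the first kind. Thus $r$ divides $4\mu$. Since the form $U^{-1}$ is also even, $\omega\in\ZZ_{(2)}$.
\eop

\subsection{Realizing isometries by diffeomorphisms}

A {\em lattice\/} is a finitely generated free abelian group $\Lambda$ with a nondegenerate symmetric integral bilinear form. Its {\em discriminant\/} is $\Lambda^*/\Lambda$, with the induced $\QQ/\ZZ$-valued pairing. An isotropic subgroup $I$ of the discriminant defines an overlattice, whose discriminant is $I^\perp/I$. According to Wall \cite{Wa}, every nondegenerate symmetric pairing on a finite abelian group is a discriminant.

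The reduction in the next proof is the usual one for equivariant Witt groups, as in \cite[Section 3]{BT}.

\begin{lemma}\label{lemlat}
Let a finite $p$-group $G$ act by isometries on a finite abelian $p$-group $D$ with a nondegenerate symmetric pairing $b$. Then $(D,b)$ is equivariantly isometric to the discriminant of a lattice on which $G$ acts by isometries.
\end{lemma}
\bp
Let $P$ be the free abelian group on the set $D$. Lift $b$ to an invariant symmetric form $\tilde b$ on $P$, by taking representatives in $[0,1[$ on pairs of basis vectors. Equip $Q=P\oplus P^*$ with the rational form
$$\bigl((x,\xi),(x',\xi')\bigr)\mapsto\tilde b(x,x')+\xi(x')+\xi'(x).$$
Its determinant is $\pm1$. Modulo $\ZZ$, it is the pull-back of $b$ under the surjection $Q\to P\to D$. The kernel $\Lambda_0$ of this surjection is therefore a lattice. Its discriminant has order $|D|^2$ and contains $Q/\Lambda_0=D$. It is thus an orthogonal sum $D\oplus D'$ of invariant $p$-groups.

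Let $I$ be a maximal invariant isotropic subgroup of $D'$. The associated overlattice $\Lambda_1$ has discriminant $D\oplus D''$, where $D''=I^\perp/I$ has no nonzero invariant isotropic subgroup. Let $D_0\subset D''$ be the subgroup of fixed elements. The subgroup $D_0\cap D_0^\perp$ is invariant and isotropic, and so it is zero. Hence $D_0^\perp$ has no nonzero fixed element. Since $G$ and $D_0^\perp$ are $p$-groups, $D_0^\perp=0$. Therefore $G$ acts trivially on $D''$.

Choose a lattice $\Lambda_2$, with trivial action, whose discriminant is $D''$ with the opposite pairing. The overlattice of $\Lambda_1\oplus\Lambda_2$ associated with the diagonal of $D''\oplus D''$ has discriminant $D$.
\eop

\begin{lemma}\label{lemreal}
Let $g$ be an isometry of $(T_p,\ell)$ whose order is a power of $p$. There is a closed connected oriented $3$-manifold $M_p$, with linking pairing $(T_p,\ell)$, that has a diffeomorphism inducing $g$ on the torsion subgroup of $H_1(M_p;\ZZ)$.
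\end{lemma}
\bp
Let $G$ be the group generated by $g$, and let $\Lambda$ be given by Lemma~\ref{lemlat} for $(T_p,-\ell)$. Choose an equivariant surjection $Z\to\Lambda$ from a free $\ZZ[G]$-module of finite rank. Pull the form of $\Lambda$ back to an invariant form $B$ on $Z$. The map $B\colon Z\to Z^*$ factors as $Z\to\Lambda\to\Lambda^*\to Z^*$, and the last map is split injective. The torsion subgroup of its cokernel is therefore $\Lambda^*/\Lambda$.

Let $G$ act on $S^3\subset\CC^2$ by rotating the first coordinate. We construct an invariant framed link whose components are freely permuted and whose linking matrix is $B$, in a $G$-invariant basis of $Z$. Start with one free orbit of knots for each orbit of basis vectors, all of them disjoint. If $G$ contains an involution $\iota$ and $B(x,\iota x)$ is odd, use the orbit of a generic Hopf fiber for the orbit of $x$. Otherwise, use the orbit of a small unknot.

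Given two components $J\neq J'$, add a clasp along a generic arc from $J$ to $J'$, and along all the translates of this arc. This changes the linking numbers of the translates of the pair $\{J,J'\}$ by $\pm1$, or by $\pm2$ when $J'=\iota J$. It changes no other linking number. The parities were prepared correctly, so that we can reach all the off-diagonal entries of $B$. Finally, choose the framings equivariantly to get the diagonal entries.

Let $M_p$ be obtained by surgery on this link. The rotation extends to $M_p$, and it permutes the meridians. The group $H_1(M_p;\ZZ)$ is equivariantly the cokernel of $B$, and the linking pairing is the opposite of the discriminant pairing.
\eop

\subsection{Proof of Theorem~\ref{thmC}}
\label{subpfC}

In each of the two settings, let $\mathcal J$ be the set of integers $j$ such that the combing can be transformed into its image under $\gamma^j$. The moves commute with $\gamma$, and $2n\in\mathcal J$. Hence $\mathcal J$ is a subgroup of $\ZZ$. It is contained in $\mu\ZZ$, by Theorem~\ref{thmB}. To prove the equality, it suffices to realize the following two kinds of transformations.
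\begin{itemize}
\item[(i)] A transformation that induces the identity on $H$, and that changes a spin structure by a class $y$ such that $y(k)=1$.
\item[(ii)] For each prime $p$ with $v_p(n)>v_p(\mu)$, a transformation that induces on $\ZZ k\oplus T$ the map $f$ that sends $k$ to $k+u$, equals $g$ on $T_p$, and is the identity on the other primary parts. Here $(g,u)$ is given by Proposition~\ref{propkey}.
\end{itemize}
Indeed, by Proposition~\ref{propshift}, (i) shows that $n(n-1)\in\mathcal J$. Hence $\lcm(2,n)\in\mathcal J$. If $v_p(n)\leq v_p(\mu)$, this element has valuation at most $v_p(\mu)$, because $\mu$ is even. If $v_p(n)>v_p(\mu)$, then (ii) provides an element of $\mathcal J$ congruent to $-n\delta_k(u)$ modulo $n$, and its valuation is $v_p(\mu)$. Thus $\mathcal J=\mu\ZZ$.

\medskip

Let us prove (a). We use the following theorem of Massuyeau \cite[Theorem 3.1]{Ma2}. Let $(M_1,\sigma_1)$ and $(M_2,\sigma_2)$ be closed connected spin $3$-manifolds. Any isomorphism $f$ between their first homology groups such that $q_{\sigma_2}\circ f=q_{\sigma_1}$ is induced by a sequence of Borromean surgeries and diffeomorphisms that carries $\sigma_1$ to $\sigma_2$. When $\partial M=S^2$, we apply this theorem after filling $M$ with a ball, which the moves may be assumed to avoid. We make all the surgeries neutral, as explained before Lemma~\ref{lemmove}.

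Write $H=\ZZ k\oplus T\oplus F_0$. For (i), apply the theorem to the identity, with $\sigma_1=\sigma$ and $\sigma_2=\sigma+y$, where $y(k)=1$ and $y$ vanishes on $T$.

For (ii), extend $f$ by the identity of $F_0$. The function $q_\sigma\circ f^{-1}-q_\sigma$ on $T$ is additive, and it is invariant under $v\mapsto-v$. It is therefore the restriction of $\frac12y$ for some $y\in H^1(M;\ZZ/2\ZZ)$. Apply the theorem to $f$, with $\sigma_1=\sigma$ and $\sigma_2=\sigma+y$. This proves (a).

\medskip

Let us prove (b). For each prime $p$ dividing $|T|$, let $M_p$ be given by Lemma~\ref{lemreal}. We use the isometry $g$ of Proposition~\ref{propkey} when $v_p(n)>v_p(\mu)$, and the identity otherwise. A finite group carries finitely many pairings and has finitely many automorphisms. Hence $1+\sum_p\operatorname{rank}H_1(M_p;\ZZ)$ is bounded by an integer $\beta(T)$ that only depends on $T$, and we may take $\beta(0)=1$.

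Assume that the rank of $H$ is at least $\beta(T)$. Let $M_0$ be the connected sum of the $M_p$ and of enough copies of $S^1\times S^2$ for $M'=(S^1\times S^2)\,\sharp\,M_0$ to have the same Betti number as $M$. Remove a ball from $M'$ if $\partial M=S^2$. Identify $H_1(M';\ZZ)$ with $H$ so that $\ell$ is preserved and $k$ is the class of the circle in the first summand.

Choose a spin structure $\sigma'$ on $M'$. The function $\phi_k+q_{\sigma'}$ is additive, and so it equals $\ell(t',\cdot)$ for some $t'\in T$. Let $X'$ be a combing with $\Gamma_{\sigma'}(X')=nk+t'$. Then $\phi_k^{X'}=\phi_k^X$, and $e(X')=e(X)$ by Lemma~\ref{lemphi}.

The twist along the sphere of the first summand, by a generator of $\pi_1(SO(3))$, realizes (i).

For (ii), isotope the diffeomorphism of $M_p$ so that it fixes a ball, and extend it to $M'$ by the identity. It fixes $k$, and it acts on $T$ as required. Now see $M'$ as obtained from $M_0$ by removing two balls and gluing in $[0,1]\times S^2$. Dragging one of the balls along a suitable loop of $M_0$ defines a diffeomorphism of $M'$ that is the identity on $H_1(M_0;\ZZ)$ and sends $k$ to $k+u$. The composition of these two diffeomorphisms realizes (ii).
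\eop

\end{document}
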